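\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
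\newcommand{\cR}{\mathcal{R}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{f}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\begin{document}

\title[Endomorphisms of supersingular $\cD$-elliptic sheaves]{Endomorphisms of supersingular $\cD$-elliptic sheaves at a ramified place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the endomorphism rings of supersingular $\cD$-elliptic sheaves, with no restriction on the ramification of $\cD$ at the characteristic. We find the smallest local order that occurs, and all the hereditary ones. When the local invariant is $1/d$, we list the endomorphism rings of all special $\cD$-elliptic sheaves.
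\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Deuring, the endomorphism rings of supersingular elliptic curves are the maximal orders in a definite quaternion algebra, and the curves correspond to the ideal classes of any one of these orders. Ribet \cite{Ribet} found a similar correspondence, which also involves Eichler orders, for the exceptional abelian surfaces with quaternionic multiplication in a characteristic dividing the discriminant.

Let $F$ be the function field of a smooth, projective, geometrically connected curve $X$ over $\F_q$, and let $o\neq\infty$ be two places of $F$. Gekeler \cite{Gekeler} proved the analogue of Deuring's theorem for Drinfeld modules. The $\cD$-elliptic sheaves of Laumon, Rapoport and Stuhler \cite{LRS} generalize Drinfeld modules. They depend on a central simple $F$-algebra $D$ of dimension $d^2$, $d\geq 2$, which is split at $\infty$, and on a maximal $\cO_X$-order $\cD$ in $D$. Let $\bar D$ be the central division algebra over $F$ with invariants
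$$
\inv_x(\bar D)=\begin{cases}
1/d, & x=\infty;\\
\inv_o(D)-1/d, & x=o;\\
\inv_x(D), & x\neq o,\infty.
\end{cases}
$$

Let $\E$ be a $\cD$-elliptic sheaf of characteristic $o$ over $\overline{\F}_o$. Papikian \cite[Thm. 1.1]{Pap} proved that if $\inv_o(D)=1/d$ and $\E$ is \emph{exceptional}, then $\End(\E)$ is a hereditary order in $\bar D$, whose locally free rank-$1$ modules classify the exceptional sheaves of the same type. He also treated supersingular $\E$ when $D$ is split at $o$ \cite[Thm. 7.2]{Pap}; see also \cite[\S5]{Pap2}. Being exceptional is a strong condition. Hausberger's moduli schemes \cite{Hausberger} parametrize the \emph{special} $\cD$-elliptic sheaves, and only finitely many of their points are exceptional. Moduli stacks with legs at arbitrary ramified places are studied in \cite{CKP}. As far as we know, however, the endomorphism rings have not been determined for non-exceptional sheaves when $\inv_o(D)=1/d$, or for any other non-zero invariant.

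In this paper we remove both hypotheses. Let $e$ be the index of $D_o$. At $o$, the sheaf $\E$ has a Dieudonn\'e module $M(\E)$, graded by $\Z/e\Z$. The dimensions of the graded pieces of the cokernel of Frobenius form the \emph{type} $\bF=(f_0,\dots,f_{e-1})$ of $\E$. We call $\E$ \emph{special} if all $f_i=1$, and \emph{supersingular} if $M(\E)$ has only one slope. We call a supersingular $\E$ \emph{serial} if the translates of the graded pieces of $M(\E)$ form a chain (Definition \ref{def-serial}). For $\inv_o(D)=1/d$ this is the same as being exceptional. When $\deg(\infty)>1$, we normalize the indexing of $\E$ as in \S\ref{sSheaves}.

Write $\inv_o(\bar D)=t/h$ in lowest terms, and put $g=d/h$. For $\nu\in\Z$ define $\beta(\nu)\in\{0,\dots,h-1\}$ by $\nu+t\beta(\nu)\equiv 0\pmod h$, and let
\begin{equation}\label{eq-c}
c=\min\{n\geq 0\ |\ \beta(\nu)+d-h\leq g\nu\ \text{ for all }\nu\geq n\}.
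\end{equation}
For example, $c=0$ if $\inv_o(D)=0$, and $c=1$ if $\inv_o(D)=1/d$. For odd $d$, the invariants $2/d$ and $-1/d$ give $c=(d+1)/2$ and $c=d-1$. Our main result is:

\begin{thm}\label{thmA}
Let $\inv_o(D)$ be arbitrary. The algebra $\End(\E)\otimes F$ has center $F$ if and only if $\E$ is supersingular, and this is always the case if $\inv_o(D)=1/d$. For supersingular $\E$ the following hold.
\begin{enumerate}
\item $\End(\E)$ is an $\cO_X$-order in $\bar D$, maximal at every $x\neq o$. The isomorphism classes of $\E'$ with $M(\E')\cong M(\E)$ are in bijection with the isomorphism classes of locally free rank-$1$ right $\End(\E)$-modules.
\item There is a maximal order $\fO\subset\bar D_o$, with radical $\fP$, such that
$$
\cO_o+\fP^c\subset\End(\E)_o\subset\fO.
$$
This is optimal for every $D$: there is a special supersingular $\E$ for which the first inclusion is an equality.
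\item $\End(\E)$ is hereditary if and only if $\E$ is serial. In that case $M(\E)$ is determined by $\bF$, and the block sizes of $\End(\E)_o$ are the gaps between consecutive elements of the subset $\{0,f_0,f_0+f_1,\dots\}$ of $\Z/g\Z$. The type of any supersingular sheaf is also the type of a serial one.
\end{enumerate}
\end{thm}

Parts (1) and (3) contain \cite[Thm. 1.1]{Pap} and give its converse. Parts (1) and (2) contain \cite[Thm. 7.2]{Pap}.

Put $Q=q_o^h$, where $q_o=\#\F_o$. If $H$ is a hereditary order in $\bar D_o$, then $H/\rad H\cong\prod_j\M_{n_j}(\F_Q)$. We say that an order is \emph{of field type} if it is the preimage in some such $H$ of a product $\prod_j k_j$, where each $k_j$ is a field with $\F_Q\subset k_j\subset\M_{n_j}(\F_Q)$.

\begin{thm}\label{thmB}
Every $\cO_X$-order in $\bar D$ which is maximal away from $o$ and of field type at $o$ is the endomorphism ring of a special supersingular $\cD$-elliptic sheaf. No other rings occur for such sheaves if and only if $\inv_o(D)\in\{0,1/d\}$.
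\end{thm}

In particular, this lists the endomorphism rings at all $\overline{\F}_o$-points of Hausberger's moduli schemes. We do not list the rings for all types, or for the other invariants. The next theorem shows that a general list would have to include a classification of finite algebras.

\begin{thm}\label{thmC}
Suppose $g=2n$, and let $C$ be any $n$-dimensional $\F_Q$-algebra.
\begin{enumerate}
\item If $\inv_o(D)=1/d$, then there is an $\E$ with $\fP\subset\End(\E)_o\subset\fO$ and $\End(\E)_o/\fP\cong C$, for a maximal order $\fO$ with radical $\fP$.
\item Suppose $e\geq g(g-1)$, for example $d=4n^2$ and $\inv_o(D)=(2n+1)/d$. Then there is a special supersingular $\E$ with these properties if and only if $C/\rad C$ is commutative.
\end{enumerate}
\end{thm}

The closest analogue of Theorem \ref{thmA}(2) is the computation by Viehmann \cite{Vie2} and by Philippe, Schnelle and Viehmann \cite{PSV} of the automorphism group of a generic isoclinic $p$-divisible group without additional structure. As they do, we use Dieudonn\'e modules with one generator, following \cite{dJO} and \cite{Vie}. We compute the generic ring by differentiating the equation satisfied by an endomorphism. The modules with one generator are all special, so the bound for other types does not follow by specialization. We prove it directly, by enlarging a module to a serial one. This idea is familiar from \cite[Prop. 2.17]{RZ} and \cite{LNV}.

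The local results are proved in \S\S\ref{sModules}--\ref{sFlags}. In \S\S\ref{sSheaves}--\ref{sEnd} we pass to $\cD$-elliptic sheaves by the method of \cite{LRS} and \cite{Pap}. In \S\ref{sMass} we deduce a mass-formula, and a sharp bound for the number of supersingular sheaves with a given Dieudonn\'e module.

\vspace{0.1in}
\noindent\textbf{Notation.}

$\bullet$ For a place $x$ of $F$, the completion, its ring of integers and its residue field are $F_x$, $\cO_x$ and $\F_x$, and $q_x=\#\F_x$. The adele ring of $F$ is $\A_F$, and $\A_F^\infty$ is its part outside $\infty$.

$\bullet$ $k=\overline{\F}_o$, $K=F_o$ and $R=\cO_o=\F_o[\![\pi]\!]$. The unramified extensions of degree $n$ are $K_n$ and $R_n$.

$\bullet$ $\cR=k[\![\pi]\!]$ and $\cK=k(\!(\pi)\!)$. The automorphism $\sigma$ of $\cK$ raises the coefficients to the power $q_o$.

$\bullet$ For $\cR$-lattices $L,L'$ in a $\cK$-vector space, we put
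$$
[L:L']=\dim_k L/(L\cap L')-\dim_k L'/(L\cap L').
$$

\section{Orders}\label{sOrders}

Let $B$ be a central division algebra over $K$ of index $h$, with maximal order $\cO_B$, uniformizer $\varpi$ and residue field $\F_Q$. Let $J$ be the endomorphism algebra of a $g$-dimensional left $B$-vector space. A \emph{chain} is a non-empty set of $\cO_B$-lattices in this space which is totally ordered by inclusion and stable under $\varpi^{\pm1}$. If $\La_0\subsetneq\dots\subsetneq\La_v=\varpi^{-1}\La_0$ are consecutive members, the numbers $n_j=\dim_{\F_Q}\La_j/\La_{j-1}$ are the \emph{block sizes}. They are defined up to cyclic permutation, and their sum is $g$. A chain is \emph{complete} if all $n_j=1$. The \emph{stabilizer} of a set of lattices or subspaces is the ring of endomorphisms which map each of them into itself.

\begin{thm}\label{thm-orders}
\begin{enumerate}
\item The stabilizers of chains are exactly the hereditary orders of $J$. A chain consists of all $\cO_B$-lattices preserved by its stabilizer $H$. Moreover, $H/\rad H=\prod_j\End_{\F_Q}(\La_j/\La_{j-1})$, and $H$ is the left order of $\rad H$.
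\item The maximal orders are the stabilizers $\fO$ of the chains $\{\varpi^\nu\La\}_{\nu\in\Z}$. The radical $\fP$ of $\fO$ satisfies $\fP^\nu=\{u\in J\ |\ u\La\subset\varpi^\nu\La\}$ and $\fP^h=\pi\fO$.
\item Every chain lies in a complete chain. The group $J^\times$ acts transitively on complete chains with a marked member.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[\S\S17, 39]{Reiner} and \cite[\S1]{BF}.
\end{proof}

\begin{lem}\label{lem-basechange}
If $H\subset J$ is hereditary, then the $H$-stable $\cR$-lattices in the simple $J\otimes_K\cK$-module are totally ordered by inclusion.
\end{lem}
\begin{proof}
Since $\F_o$ is perfect, $(H/\rad H)\otimes_{\F_o}k$ is semi-simple. Hence $(\rad H)\otimes_R\cR$ is the radical of $H\otimes_R\cR$. This radical is projective, so $H\otimes_R\cR$ is hereditary \cite[(39.1)]{Reiner}. The claim follows from the structure theorem \cite[(39.14)]{Reiner}.
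\end{proof}

\begin{lem}\label{lem-notfield}
If $2\leq\nu\leq h$, then $R+\fP^\nu$ is not of field type.
\end{lem}
\begin{proof}
The radical of an order of field type is the radical of a hereditary order $H$. The radical of $R+\fP^\nu$ is $\fP^\nu$, whose left order is $\fO$. So we would have $H=\fO$ and $\fP^\nu=\fP$, which is false.
\end{proof}

\section{Dieudonn\'e modules}\label{sModules}

Write $D_o=\M_\kappa(\Delta)$, where $d=\kappa e$ and $\Delta$ is a division algebra with invariant $s/e$. Choose $1\leq r\leq e$ with $rs\equiv1\pmod e$. The maximal order of $\Delta$ is $\cO_\Delta=R_e[\Pi]$, where $\Pi^e=\pi$ and $\Pi\la=\sigma^r(\la)\Pi$ for $\la\in R_e$.

Let $N$ be a $\cK$-vector space of dimension $de$, with a bijective $\sigma$-linear map $\varphi$ and a right action of $\Delta$ commuting with $\varphi$. Recall that $N$ is the direct sum of its slope components \cite[App. B]{LRS}. The component of slope $n/m$ is spanned by the vectors on which $\varphi^m=\pi^n$. Let $N_i$ be the subspace on which $K_e\subset\Delta$ acts through $\sigma^i$. Then $N=\bigoplus_{i\in\Z/e\Z}N_i$, and each $N_i$ has dimension $d$. The commuting operators $\varphi$ and $\Pi$, which we both write on the left, have degrees $1$ and $r$.

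\begin{defn}
A \emph{Dieudonn\'e module} in $N$ is a graded $\cR$-lattice $M=\bigoplus M_i$, stable under $\varphi$ and $\Pi$, with $\dim_kM/\varphi M=e$. Its \emph{type} is given by $f_i=\dim_kM_{i+1}/\varphi M_i$. It is \emph{special} if all $f_i=1$.
\end{defn}

For special modules the next fact goes back to Drinfeld \cite{Drinfeld}.

\begin{prop}\label{prop-oneslope}
If $\inv_o(D)=1/d$ and $N$ contains a Dieudonn\'e module, then $N$ has only one slope.
\end{prop}
\begin{proof}
Here $e=d$ and $r=1$. Each slope component $N^\la$ is graded and $\Pi$-stable, and $\la\geq0$. Put $m_\la=\dim N^\la_0$, so that $\sum m_\la=d$ and $\sum m_\la\la=1$. The operator $\Pi^{-1}\varphi$ preserves $N_0^\la$, and its $d$-th power is $\pi^{-1}\varphi^d$. Hence for a lattice $L\subset N_0^\la$ the number
$$
[L:\Pi^{-1}\varphi L]=m_\la\la-m_\la/d
$$
is an integer. If there were several slopes, then each $m_\la$ would be less than $d$, and this integer would be non-negative. All slopes would then be at least their mean $1/d$, a contradiction.
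\end{proof}

From now until the end of \S\ref{sFlags}, we assume that $1/d$ is the only slope of $N$. The condition $\dim_k M/\varphi M=e$ is then automatic. Let $J=\End_\Delta(N,\varphi)$, and let $\End(M)\subset J$ be the stabilizer of $M$. Two Dieudonn\'e modules are isomorphic if and only if they lie in one $J^\times$-orbit.

We may take $gt=s\kappa-1$ in the notation of the introduction. Then $g$ is prime to $\kappa$, and
$$
g=\gcd(s\kappa-1,d)=\gcd(s\kappa-1,e)=\gcd(r-\kappa,e),\qquad h=\kappa e/g.
$$
Let $\G$ be the group of monomials $\mu=\Pi^a\varphi^b$, $a,b\in\Z$, of degree $0$. It acts semi-linearly on $V:=N_0$. Define the \emph{weight} $w(\mu)=\kappa a+b$. Having degree $0$ means $a+sb\equiv0\pmod e$, and $\kappa(a+sb)=w(\mu)+gtb$. Hence $\mu\mapsto(w(\mu),b)$ is an isomorphism
$$
\G\cong\{(\nu g,b)\ |\ \nu,b\in\Z,\ \nu+tb\equiv0\ (\mathrm{mod}\ h)\}.
$$
So $\G$ is generated by $\theta=\Pi^{-e/g}\varphi^h$, which has weight $0$, and by the element $\varpi$ corresponding to $(g,\beta(1))$. Note that $\beta(1)$ is prime to $h$.

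Let $\G^+\subset\G$ be given by $a,b\geq0$, that is, by $0\leq b\leq w(\mu)$. The elements of weight $\nu g$ in $\G^+$ have the form
\begin{equation}\label{eq-rho}
\mu,\ \theta\mu,\ \dots,\ \theta^{\rho(\nu)-1}\mu,\qquad \rho(\nu)=\#\{0\leq b\leq\nu g\ |\ b\equiv\beta(\nu)\ (\mathrm{mod}\ h)\}.
\end{equation}
The inequality in (\ref{eq-c}) says that $\rho(\nu)\geq g$.

\begin{lem}\label{lem-c}
We have $d-h\leq cg\leq d$, and $\rho(\nu)\leq g$ for $\nu<c$. Moreover, $c=0$ if and only if $\inv_o(D)=0$, and $c=1$ if and only if $\inv_o(D)=1/d$, that is, $h=1$.
\end{lem}
\begin{proof}
The inequality in (\ref{eq-c}) holds for $\nu=c$ and for all $\nu\geq h$. This gives the bounds on $cg$. For $\nu<c$ we get $\nu g<gh$, so $\rho(\nu)\leq g$.

If $h=1$, then $\beta=0$ and $g=d$, so $c=1$. If $\inv_o(D)=0$, then $g=1$ and $\beta(\nu)\equiv\nu\pmod d$, so $c=0$. Conversely, suppose $c\leq1$ and $h\geq2$. Then $\beta(1)\geq1$ and $\beta(1)+(g-1)h\leq g$. This forces $g=\beta(1)=1$, so $t\equiv-1\pmod d$ and $\inv_o(D)=0$.
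\end{proof}

For every lattice $L\subset V$ and $\mu\in\G$ we have
\begin{equation}\label{eq-index}
[L:\mu L]=w(\mu).
\end{equation}
Indeed, both sides are homomorphisms $\G\to\Z$. They agree on $\pi$ and $\varphi^e$, which generate a subgroup of finite index.

Since $\theta^g=\pi^{-1}\varphi^d$, the $\sigma^h$-linear map $\theta$ has slope $0$. Therefore $V=V^\theta\otimes_{K_h}\cK$, and every lattice $\La$ with $\theta\La=\La$ equals $\La^\theta\otimes_{R_h}\cR$; see \cite[Prop. 3.3]{Pap}. On $V^\theta$ we have $\varpi^h=\pi$. So $B=K_h[\varpi]$ is a central division algebra of index $h$, and $\dim_BV^\theta=g$. A linear endomorphism of $V$ commuting with $\G$ extends uniquely to an element of $J$, by conjugating with powers of $\varphi$. Hence $J=\End_B(V^\theta)$, and we are in the setting of \S\ref{sOrders}.

Call a lattice $\La\subset V$ \emph{rational} if $\theta\La=\La$ and $\varpi\La\subset\La$. We identify rational lattices with $\cO_B$-lattices in $V^\theta$. By (\ref{eq-index}), the members of a totally ordered $\G$-stable set of lattices in $V$ are rational. Thus the non-empty sets of this kind are exactly the chains.

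Put $\gamma=\Pi\varphi^{-r}\in\G$, so $w(\gamma)=\kappa-r$. Setting $L_i=\varphi^{-i}M_i$ identifies the Dieudonn\'e modules with the families $(L_i)_{i\in\Z}$ of lattices in $V$ such that
\begin{equation}\label{eq-L}
L_i\subset L_{i+1},\qquad L_{i+e}=\varphi^{-e}L_i,\qquad \gamma L_i\subset L_{i+r}.
\end{equation}
Here $f_i=[L_{i+1}:L_i]$, and $\End(M)$ is the stabilizer of the $L_i$ in $J$. By (\ref{eq-index}), the type satisfies
\begin{equation}\label{eq-type}
f_0+\dots+f_{e-1}=e,\qquad f_i+\dots+f_{i+r-1}\geq r-\kappa\quad(i\in\Z/e\Z).
\end{equation}

\begin{defn}\label{def-serial}
$M$ is \emph{serial} if the lattices $\mu L_i$, for $\mu\in\G$ and $i\in\Z$, are totally ordered by inclusion.
\end{defn}

\begin{prop}\label{prop-serial}
$\End(M)$ is hereditary if and only if $M$ is serial. For each tuple $\bF$ of non-negative integers satisfying (\ref{eq-type}) there is a serial module of type $\bF$, unique up to isomorphism. The block sizes of its endomorphism ring are the gaps in the subset $\{0,f_0,f_0+f_1,\dots\}$ of $\Z/g\Z$.
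\end{prop}
\begin{proof}
Since $J$ commutes with $\G$, the ring $\End(M)$ is the stabilizer of all the $\mu L_i$. The first claim follows from Theorem \ref{thm-orders} and Lemma \ref{lem-basechange}.

Let $(\La_n)_{n\in\Z}$ be a complete chain, indexed so that $[\La_n:\La_0]=n$. By (\ref{eq-index}), $\mu\La_n=\La_{n-w(\mu)}$. Define $z_i$ by $z_0=0$ and $z_{i+1}=z_i+f_i$. Then (\ref{eq-type}) says that the lattices $L_i=\La_{z_i}$ satisfy (\ref{eq-L}). They define a serial module of type $\bF$. Every serial module arises in this way from a complete chain with marked member $\La_0=L_0$, so uniqueness follows from Theorem \ref{thm-orders}(3). Finally, the $\mu L_i$ are the $\La_n$ with $n$ congruent to some $z_i$ modulo $g$.
\end{proof}

\begin{rem}
If $\inv_o(D)=1/d$, then $\G$ is generated by $\theta=\Pi^{-1}\varphi$ and $\varphi^d$. So $M$ is serial if and only if $\theta L_i=L_i$ for all $i$, that is, $\varphi M=\Pi M$. This is the definition of an exceptional module in \cite{Pap}.
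\end{rem}

\section{Conductors}\label{sConductors}

\begin{thm}\label{thm-bound}
For every Dieudonn\'e module $M$ there is a maximal order $\fO\subset J$, with radical $\fP$, such that $R+\fP^c\subset\End(M)\subset\fO$. Moreover, $\pi M\subset\varphi M$.
\end{thm}
\begin{proof}
The operator $\tau=\Pi\varphi^{-\kappa}$ has degree $r-\kappa$, which generates $g\Z/e\Z$. Since $\tau^{e/g}=\theta^{-1}$ has slope $0$, the sum $M^+=\sum_{a\in\Z}\tau^aM$ is a lattice. It is a Dieudonn\'e module, and $\End(M)\subset\End(M^+)$. Each $\mu\in\G$ has the form $\tau^a\varphi^{w(\mu)}$. Hence the lattices $L_j^+=\varphi^{-j}M_j^+$ satisfy
$$
\mu L_j^+=L^+_{j-w(\mu)}.
$$
In particular, each $L_j^+$ is rational, and its stabilizer is a maximal order containing $\End(M)$. Put $U=M^+/\varphi M^+$ and $m_j=\dim_kU_j=[L_j^+:L_{j-1}^+]$. The sequence $(m_j)$ has period $g$, and the sum over a period is $g$.

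For $n\geq0$ let $Y_n=\bigoplus_jY_{n,j}$ be the image of $M^+\cap\varphi^{-n}M$ in $U$. As $M$ is stable under $\varphi$ and $\Pi=\tau\varphi^\kappa$, we have
\begin{equation}\label{eq-Y}
\tau^aY_m\subset Y_n\quad\text{whenever }0\leq\kappa a\leq n-m.
\end{equation}
The map $\tau$ is bijective on $U$, and $U=\sum_{a\in\Z}\tau^aY_0$. Let $W\subset U$ be a $\tau$-stable subspace. The images of $Y_0+\tau Y_0+\dots+\tau^aY_0$ in $U/W$ increase strictly until they fill $U/W$. Therefore
\begin{equation}\label{eq-fill}
Y_n+W=U\quad\text{if }n\geq0\text{ and }n\geq\kappa(\dim_kU/W-1).
\end{equation}
Taking $W=0$, we get $\varphi^nM^+\subset M+\varphi^{n+1}M^+$ for $n\geq d-\kappa$. Thus $\varphi^{d-\kappa}M^+\subset M$, and $\pi M\subset\pi M^+=\varphi^dM^+\subset\varphi M$. This is the last claim.

Say that the pair $(i,j)$ is \emph{full} if $L_j^+\subset L_i+L_{j-1}^+$. If $(i,j)$ is full for all $j\leq j'$, then $L^+_{j'}\subset L_i$. A pair with $m_j=0$ is full. For $j\leq i$, the map $\varphi^j$ identifies $L_j^+/L^+_{j-1}$ with $U_j$, and the image of $L_i\cap L_j^+$ with $Y_{i-j,j}$. So $(i,j)$ is then full if and only if $Y_{i-j,j}=U_j$. Apply (\ref{eq-fill}) to $W=\bigoplus_{j'\not\equiv j\ (g)}U_{j'}$, which has codimension $m_je/g$. This shows that
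\begin{equation}\label{eq-full}
(i,j)\text{ is full if }\ i-j\geq m_jh-\kappa.
\end{equation}

\emph{Case 1: $m_j<g$ for all $j$.} Choose $j_0$ at which the periodic function $j\mapsto[L_{j-1}^+:L_0^+]-j$ is minimal. Then $m_{j_0}+\dots+m_{j_0+l-1}\geq l$, and hence $m_{j_0+l}\leq g-l$, for $1\leq l<g$. It follows that
\begin{equation}\label{eq-cycle}
m_{j_0+l}\,h-\kappa\leq d-h-l\qquad(0\leq l<g).
\end{equation}
For $l=0$ this holds because $m_{j_0}<g$, and for $l\geq1$ because $(l-1)(h-1)\geq0$.

Let $\fO$ be the stabilizer of $L^+_{j_0-1}$; it depends only on $j_0$ modulo $g$. Given $i$, we may therefore assume $j_0\leq i<j_0+g$. Then $L_i\subset L^+_{j_0+g-1}$, so $\fP^cL_i\subset L^+_{j_0+g-1-cg}$. Each $j\leq j_0+g-1-cg$ has the form $j_0+l-\nu g$ with $0\leq l<g$ and $\nu\geq c$. By Lemma \ref{lem-c},
$$
i-j\geq cg-l\geq d-h-l.
$$
So $(i,j)$ is full by (\ref{eq-full}) and (\ref{eq-cycle}). Hence $\fP^cL_i\subset L_i$.

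\emph{Case 2: $m_j=g$ for some $j$.} Now $m_j$ vanishes outside one class modulo $g$, and all $L_j^+$ have the same stabilizer $\fO$. Given $i$, let $j_1\leq i$ be the least integer with $L_i\subset L^+_{j_1}$. Then $m_{j_1}=g$, and $Z:=Y_{i-j_1,j_1}\neq0$. Since $\fP^cL_i\subset L^+_{j_1-cg}$, it suffices to show that $(i,j)$ is full for $j=j_1-\nu g$ with $\nu\geq c$.

By (\ref{eq-rho}), $\G^+$ contains $g$ elements $\theta^l\tau^a\varphi^{\nu g}$, $0\leq l<g$, for some $a$. By (\ref{eq-Y}), $Y_{i-j,j}$ contains
$$
W_j:=\sum_{l=0}^{g-1}\theta^l\tau^aZ.
$$
This subspace of $U_j$ is non-zero, and it is $\theta$-stable because $\dim_kU_j=g$. Hence $W=\sum_{n\in\Z}\tau^nW_j$ is a graded $\tau$-stable subspace of dimension at least $e/g$, whose part of degree $j$ is $W_j$. Now
$$
\kappa\dim_kU/W\leq d-h\leq cg\leq i-j.
$$
So (\ref{eq-fill}) gives $U_j=Y_{i-j,j}+W_j=Y_{i-j,j}$, as required.
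\end{proof}

\begin{thm}\label{thm-generic}
For every maximal order $\fO\subset J$ there is a special Dieudonn\'e module $M$ with $\End(M)=R+\fP^c$.
\end{thm}
\begin{proof}
If $c=0$, then $e=g=1$. In that case $\fO$ is unique, and any Dieudonn\'e module will do by Theorem \ref{thm-bound}. Assume $c\geq1$.

Let $\La$ be a rational lattice with stabilizer $\fO$, and regard $\bar\La=\La/\varpi^c\La$ as an affine space over $k$. Let $\Omega\subset\bar\La$ be the open set of those $y$ for which $y,\theta y,\dots,\theta^{g-1}y$ give a basis of $\La/\varpi\La$. The condition says that the coordinates of $y$ in a $\theta$-fixed basis of $\La/\varpi\La$ are linearly independent over $\F_Q$. So $\Omega$ is not empty.

For $y\in\La$ with image in $\Omega$, let $M(y)$ be the $\cR$-span of the vectors $\Pi^a\varphi^by$ with $a,b\geq0$. It is bounded, since each of these monomials is $\varphi^i\mu$ with $0\leq i<e$, $\mu\in\G$ and $w(\mu)>-e$. Its part $L(y)$ of degree $0$ is spanned by $\G^+y$. By (\ref{eq-rho}), the vectors $\mu y$ with $\mu\in\G^+$ of weight $\nu g$ span a subspace of dimension $\min(\rho(\nu),g)$ in $\varpi^\nu\La/\varpi^{\nu+1}\La$. Put $I=\{\mu\in\G^+\ |\ w(\mu)<cg\}$. The definition of $c$ and Lemma \ref{lem-c} now give:
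\begin{enumerate}
\item[(a)] $\varpi^c\La\subset L(y)$, and $L(y)$ depends only on the image of $y$ in $\Omega$;
\item[(b)] the vectors $\mu y$, $\mu\in I$, form a $k$-basis of $L(y)/\varpi^c\La$;
\item[(c)] $\varpi^{c-1}\La\not\subset L(y)$, because $L(y)\cap\varpi^{c-1}\La$ has image of dimension $\rho(c-1)<g$ in $\bar\La$.
\end{enumerate}
Thus $M=M(y)$ is a Dieudonn\'e module. As $\pi M\subset\varphi M$, the $e$-dimensional space $M/\varphi M$ is spanned by $y,\Pi y,\dots,\Pi^{e-1}y$. These have distinct degrees, so $M$ is special. Since $\La$ is spanned by the vectors $\varpi^\nu\theta^ly$ with $\nu,l\geq0$, we have
$$
\End(M(y))=\{u\in\fO\ |\ uy\in L(y)\}\supset R+\fP^c.
$$

By (b), for each $u$ in the finite ring $\fO/\fP^c$ the condition $uy\in L(y)$ defines a closed subset of $\Omega$. As $\Omega$ is irreducible, it is enough to prove that if $uy\in L(y)$ for all $y\in\Omega$, then $u\in R+\fP^c$.

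For such a $u$, by (b) there are regular functions $\alpha_\mu$ on $\Omega$ with
$$
uy=\sum_{\mu\in I}\alpha_\mu(y)\,\mu y\quad\text{in }\bar\La.
$$
The elements of $\G$ with $b=0$ are the powers of $\pi$, and $w(\pi)=d\geq cg$. Hence each $\mu\neq1$ in $I$ is $\sigma^b$-linear with $b>0$. It therefore acts on $\bar\La$ as a morphism with zero differential. Differentiating at $y$ in the direction $\xi\in\bar\La$, we obtain
$$
u\xi=\alpha_1(y)\,\xi+\sum_{\mu\in I}(\mathrm{d}\alpha_\mu)_y(\xi)\,\mu y.
$$
Thus $(u-\alpha_1(y))\La\subset L(y)$. By (c), $L(y)\neq\La$, so $\alpha_1(y)$ is an eigenvalue of $u$ on $\bar\La$. Therefore $\alpha_1$ is a constant $\la\in k$, and
$$
(u-\la)\La\subset T:=\bigcap_{y\in\Omega}L(y).
$$
The group $\fO^\times$ permutes the lattices $L(y)$, and $\fO\cong\M_g(\cO_B^\opp)$ is additively generated by its units. So $T$ is $\fO$-stable. By Lemma \ref{lem-basechange} the $\fO$-stable lattices form a chain, which is $\{\varpi^\nu\La\}$ by Theorem \ref{thm-orders}. Now (a) and (c) give $T=\varpi^c\La$. In other words, $u$ acts on $\bar\La$ as the scalar $\la$.

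Since $u$ commutes with $\theta$, we have $\sigma^h(\la)=\la$. If $c=1$, then $h=1$ by Lemma \ref{lem-c}. If $c\geq2$, then $\varpi$ is non-zero on $\bar\La$, so also $\sigma^{\beta(1)}(\la)=\la$, and $\beta(1)$ is prime to $h$. In both cases $\la\in\F_o$, and so $u-\la\in\fP^c$.
\end{proof}

\section{Flags}\label{sFlags}

In this section $\La$ is a rational lattice, $\fO$ is its stabilizer, and $S=\varpi^{-1}\La/\La$. Thus $\dim_kS=g$ and $\fO/\fP=\End_{\F_Q}(S^\theta)$. By a \emph{flag} we mean a complete flag $\cF=(\cF_l)_{0\leq l\leq g}$ of $k$-subspaces of $S$, with $\dim_k\cF_l=l$. Put $\varepsilon=e/g$.

\begin{lem}\label{lem-flags}
Let $\cF^0,\dots,\cF^\varepsilon$ be flags such that $\cF^\varepsilon=\theta\cF^0$ and $\cF^a_l\subset\cF^{a+1}_{l+1}$ for $0\leq a<\varepsilon$, $0\leq l<g$. Then their common stabilizer in $\fO$ is the endomorphism ring of a special Dieudonn\'e module.
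\end{lem}
\begin{proof}
Let $\La^a_l\subset\varpi^{-1}\La$ be the preimage of $\cF_l^a$. Every integer can be written uniquely as $i=l+a(r-\kappa)+be$, with $0\leq l<g$, $0\leq a<\varepsilon$ and $b\in\Z$. Put
$$
L_i=\gamma^a\varphi^{-be}\La^a_l.
$$
This formula remains true for $l=g$, when both sides equal $\varpi^{-i/g}\La$. It also remains true for $a=\varepsilon$, since $\gamma^\varepsilon\theta=\varphi^{-\varepsilon(r-\kappa)}$ and $e$ divides $\varepsilon(r-\kappa)$. Hence $L_i\subset L_{i+1}$ with $[L_{i+1}:L_i]=1$, and $L_{i+e}=\varphi^{-e}L_i$. Moreover,
$$
\gamma L_i\subset\gamma^{a+1}\varphi^{-be}\La^{a+1}_{l+1}=L_{i+1+r-\kappa}\subset L_{i+r}.
$$
So (\ref{eq-L}) holds. The stabilizer of the $L_i$ is the stabilizer of the $\La_l^a$.
\end{proof}

The flags in the next lemma are the points of a compactification of Drinfeld's half-space over $\F_Q$. Their stabilizers in the projective linear group were computed by Linden \cite{Linden}.

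\begin{lem}\label{lem-field}
If a flag satisfies $\theta^{-1}\cF_l\subset\cF_{l+1}$ for all $l<g$, then its stabilizer in $\fO$ is of field type. Every order of field type arises in this way, for a suitable $\La$.
\end{lem}
\begin{proof}
The $\theta$-stable members of $\cF$ define a chain, with stabilizer $H\subset\fO$. Let $S_j$ be their successive quotients and $n_j=\dim_kS_j$. Then $H/\rad H=\prod_j\End_{\F_Q}(S_j^\theta)$. If $\cF_l$ is not $\theta$-stable, then $\cF_{l+1}=\cF_l+\theta^{-1}\cF_l$. So the flag induced on $S_j$ is the one defined by an ordered basis
$$
y_j,\ \theta^{-1}y_j,\ \dots,\ \theta^{-(n_j-1)}y_j.
$$
Conversely, any chain containing $\La$, together with such vectors $y_j$, gives a flag as in the lemma.

The condition on $y_j$ is that its coordinates in a basis of $S_j^\theta$ span an $n_j$-dimensional $\F_Q$-subspace $W\subset k$. An element of $\End_{\F_Q}(S_j^\theta)$ preserves the induced flag if and only if $y_j$ is an eigenvector for it. Taking the eigenvalue identifies these elements with the field $\{\la\in k\ |\ \la W\subset W\}$. This proves the first claim.

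Let $m$ divide $n_j$, and let $\xi\in k$ have degree at least $2n_j/m$ over $\F_{Q^m}$. If $W$ is the $\F_{Q^m}$-span of $1,\xi,\dots,\xi^{n_j/m-1}$, then the field above is $\F_{Q^m}$. By the Skolem--Noether theorem, moving $y_j$ by $\GL(S_j^\theta)$ produces every subfield of degree $m$ over $\F_Q$. This proves the second claim.
\end{proof}

\begin{thm}\label{thm-field}
Every order of field type in $J$ is the endomorphism ring of a special Dieudonn\'e module. The converse holds if and only if $\inv_o(D)\in\{0,1/d\}$.
\end{thm}
\begin{proof}
For the first claim, take $\cF$ as in Lemma \ref{lem-field}, and apply Lemma \ref{lem-flags} to the sequence $\cF,\dots,\cF,\theta\cF$.

If $\inv_o(D)\notin\{0,1/d\}$, then $2\leq c\leq h$ by Lemma \ref{lem-c}. So the converse fails by Theorem \ref{thm-generic} and Lemma \ref{lem-notfield}. If $\inv_o(D)=0$, then $g=1$ and $\End(M)$ is always the maximal order, which is of field type.

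Let $\inv_o(D)=1/d$, so that $r=1$, $\gamma=\theta^{-1}$ and $\varpi=\pi$. We use a critical index, as in \cite{Drinfeld}. If $M$ is special, then $\Pi$ is nilpotent on $M/\varphi M$, whose graded pieces are lines. Hence $\Pi M_i\subset\varphi M_i$ for some $i$. This says that $\theta^{-1}L_i\subset L_i$, so $\La:=L_i$ is rational by (\ref{eq-index}), and $L_{i+d}=\pi^{-1}\La$. By (\ref{eq-L}), the flag $\cF_l=L_{i+l}/\La$ satisfies the hypothesis of Lemma \ref{lem-field}, and $\End(M)$ is its stabilizer.
\end{proof}

Stabilizers of non-rational subspaces, which we use next, are studied by Karemaker and Yu \cite{KY} under the name of relative endomorphism algebras.

\begin{thm}\label{thm-wild}
Suppose $g=2n$, and let $C$ be an $n$-dimensional $\F_Q$-algebra.
\begin{enumerate}
\item If $\inv_o(D)=1/d$, then there is a Dieudonn\'e module $M$ such that $\fP\subset\End(M)\subset\fO$ and $\End(M)/\fP\cong C$.
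\item If $\varepsilon\geq g-1$, then there is a special $M$ with these properties if and only if $C/\rad C$ is commutative.
\end{enumerate}
\end{thm}
\begin{proof}
Identify $S^\theta$ with $C\oplus C$, and embed $C$ in $\fO/\fP$ by left multiplication. Let $T_1=1,T_2,\dots,T_n$ be the right multiplications by a basis of $C$. Choose $\la_i\in k$ such that the elements $1$, $\la_i$, $\la_i\la_j$ ($i\leq j$) are linearly independent over $\F_Q$. For example, take $\la_i=\xi^{3^i}$ with $\xi$ of large degree. Let $W\subset S$ be the graph of $T=\sum\la_iT_i$. A block matrix $(u_{ij})_{1\leq i,j\leq2}$ over $\F_Q$ preserves $W$ if and only if
$$
u_{21}+u_{22}T=Tu_{11}+Tu_{12}T.
$$
The coefficients of $1$ and $\la_1^2$ give $u_{21}=u_{12}=0$. The coefficients of the $\la_i$ show that $u_{11}=u_{22}$ commutes with all $T_i$. Hence the stabilizer of $W$ in $\fO/\fP$ is exactly $C$.

(1) Let $L_0=\La$, let $L_1$ be the preimage of $W$, and let $L_2=\dots=L_d=\pi^{-1}\La$. Extend this family by $L_{i+d}=\varphi^{-d}L_i$. It satisfies (\ref{eq-L}) and has the required stabilizer.

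(2) Suppose $C/\rad C$ is commutative. Then the simple $C\otimes_{\F_Q}k$-modules are one-dimensional, so $W$ belongs to a $C$-stable flag $\cF$. The flag $\cG=\theta\cF$ is also $C$-stable. For $0\leq a<g$, let $\cF^a$ be the flag consisting of $\cG_0,\dots,\cG_a$ and the subspaces $\cG_a+\cF_l$. For $a\geq g$ put $\cF^a=\cG$. These flags are $C$-stable, $\cF^0=\cF$, and $\cF^\varepsilon=\cG$ because $\varepsilon\geq g-1$. The inclusion $\cF^a_l\subset\cF^{a+1}_{l+1}$ is clear for $l\leq a$. For $l>a$ it holds because $\cF_l^a+\cG_{a+1}$ is a member of $\cF^{a+1}$ of dimension at most $l+1$. Now apply Lemma \ref{lem-flags}.

Conversely, let $M$ be special. Then $\End(M)$ acts diagonally on $M/\varphi M$. The kernel of this action is nilpotent modulo $\pi$, so it lies in the radical. Hence $\End(M)/\rad\End(M)$ is commutative, and so is its quotient $C/\rad C$.
\end{proof}

\section{$\cD$-elliptic sheaves}\label{sSheaves}

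A \emph{$\varphi$-space} is a finite dimensional $F\otimes_{\F_q}k$-vector space $\cN$ with a bijection $\varphi$ which is semi-linear for the $q$-th power map of $k$. We write $\cN_x$ for its completion at $x$. By \cite[Prop. 4.5]{Pap}, a $\cD$-elliptic sheaf $\E$ of characteristic $o$ over $k$ is equivalent to the following data. The first is a $d^2$-dimensional $\varphi$-space $\cN$ with a right action of $D$, called the \emph{generic fibre}. The second is a family of $\cD_x$-stable lattices $\cM_x\subset\cN_x$ such that:
\begin{enumerate}
\item[(M1)] $\cM_\infty\subset\varphi\cM_\infty$ has codimension $d$, and $\varphi^{d\deg(\infty)}\cM_\infty=\pi_\infty^{-1}\cM_\infty$, where $\pi_\infty$ is a uniformizer at $\infty$;
\item[(M2)] $\pi\cM_o\subset\varphi\cM_o\subset\cM_o$, and $\cM_o/\varphi\cM_o$ has dimension $d$ and is supported at the point of $X(k)$ given by $\F_o\subset k$;
\item[(M3)] $\varphi\cM_x=\cM_x$ for $x\neq o,\infty$;
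\item[(M4)] a basis of $\cN$ spans $\cM_x$ for almost all $x$.
\end{enumerate}
As in \cite{Pap}, we regard $\Hom(\E,\E')$ and $\End(\E)$ as sheaves on $X$. A section over an open set is a $D$-linear morphism of the generic fibres which maps $\cM_x$ into $\cM'_x$ for all $x$ in that set.

The quotient $\varphi\cM_\infty/\cM_\infty$ is a simple module, so it is supported at a single point of $X(k)$ over $\infty$. Shifting the indices of $\E$ replaces $\cM_\infty$ by $\varphi^n\cM_\infty$, and permutes these points transitively. We fix one such point, and we only consider sheaves for which the quotient is supported there. This is no condition if $\deg(\infty)=1$.

Identify $\cD_o$ with $\M_\kappa(\cO_\Delta)$. Take the component of $\cM_o$ at the point in (M2), with the map $\varphi^{\deg(o)}$, and apply Morita equivalence. The result is a Dieudonn\'e module $M(\E)$ in the sense of \S\ref{sModules}. This construction preserves homomorphisms; cf. \cite[\S4]{Pap}. It identifies the lattices satisfying (M2) with the Dieudonn\'e modules $M$ such that $\pi M\subset\varphi M$.

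We need Drinfeld's classification of $\varphi$-spaces \cite[Thm. A.6, Prop. B.4]{LRS}. They form a semi-simple $F$-linear category. Its simple objects correspond to the isomorphism classes of pairs $(\tilde F,\tilde\Pi)$, where $\tilde F/F$ is a finite extension and $\tilde\Pi\in\tilde F^\times\otimes\Q$ does not come from a smaller extension of $F$. The endomorphism algebra of such an object is a central division algebra over $\tilde F$, with invariant $-\deg(\tilde x)\ord_{\tilde x}(\tilde\Pi)$ at a place $\tilde x$. The dimension of the object is $[\tilde F:F]$ times the index of this algebra. Its slopes at $x$ are the numbers $\deg(\tilde x)\ord_{\tilde x}(\tilde\Pi)/[\tilde F_{\tilde x}:F_x]$ for $\tilde x|x$.

\begin{prop}\label{prop-fibre}
Up to isomorphism there is exactly one $d^2$-dimensional $\varphi$-space $\cN$ with a right $D$-action whose only slope is $1/d$ at $o$, $-1/d$ at $\infty$, and $0$ elsewhere. For this space $\End_D(\cN,\varphi)\cong\bar D$, and $\End_{D_x}(\cN_x,\varphi)=\bar D_x$ for all $x$.
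\end{prop}
\begin{proof}
Since $\Pic^0(X)$ is finite, there is $\Pi_0\in F^\times\otimes\Q$ such that $\deg(x)\ord_x(\Pi_0)$ is the prescribed slope at every $x$. For a simple constituent $(\tilde F,\tilde\Pi)$ of $\cN$, the element $\tilde\Pi/\Pi_0$ has trivial divisor. So $\tilde\Pi=\Pi_0$ and $\tilde F=F$. The simple object $(F,\Pi_0)$ has dimension $d$. Its endomorphism algebra $D_0$ has invariants $-1/d$ at $o$, $1/d$ at $\infty$, and $0$ elsewhere. Thus the underlying $\varphi$-space must be the $d$-th power of this object.

Comparing invariants gives $\End(\cN,\varphi)=\M_d(D_0)\cong D^\opp\otimes_F\bar D$. Hence a right $D$-action exists, it is unique by the Skolem--Noether theorem, and its centralizer is $\bar D$. Finally, $\cN_x$ has one slope, so $\End(\cN_x,\varphi)$ has dimension $d^4$ over $F_x$. It therefore equals $\M_d(D_0)\otimes_FF_x$. Taking centralizers gives the last claim.
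\end{proof}

\section{Endomorphism rings}\label{sEnd}

By (M1)--(M3), the generic fibre of every supersingular $\E$ is the space $\cN$ of Proposition \ref{prop-fibre}. Let $N$ be the space obtained from $\cN_o$ as above, so that $J=\bar D_o$.

\begin{thm}\label{thm-global}
Let $M$ be a Dieudonn\'e module in $N$.
\begin{enumerate}
\item The rings $\End(\E)$ with $M(\E)\cong M$ are, up to isomorphism, exactly the $\cO_X$-orders in $\bar D$ which are maximal away from $o$ and conjugate to $\End(M)$ at $o$.
\item Fix $\E$ with $M(\E)\cong M$. The map $\E'\mapsto\Hom(\E,\E')$ is a bijection from the isomorphism classes of $\E'$ with $M(\E')\cong M$ to the isomorphism classes of locally free rank-$1$ right $\End(\E)$-modules. The ring $\End(\E')$ is the left order of $\Hom(\E,\E')$.
\end{enumerate}
\end{thm}
\begin{proof}
We first check that for $x\neq o$ the permitted lattices $\cM_x$ form one $\bar D_x^\times$-orbit, and that their stabilizers are maximal orders. For $x\neq o,\infty$, taking $\varphi$-invariants identifies them with the $\cD_x$-lattices in a free $D_x$-module of rank $1$. These lattices are all free \cite[\S18]{Reiner}, which gives the claim.

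For $x=\infty$, pass to the component at the chosen point, apply Morita equivalence, and put $\psi=\varphi^{\deg(\infty)}$. We obtain the lattices $L$ in a $d$-dimensional space which satisfy $\psi^{-1}L\subset L$ and $\pi_\infty\psi^dL=L$. The invariants of $\pi_\infty\psi^d$ form a line over the division algebra generated by $\psi^{-1}$ and the unramified extension of $F_\infty$ of degree $d$. The $L$ correspond to the lattices in this line over the maximal order. This gives the claim, and shows that these lattices are the $\psi^nL$, $n\in\Z$.

By Theorem \ref{thm-bound}, $M$ defines a lattice $\cM_o$ satisfying (M2). The lattices spanned by a basis of $\cN$ are $\cD_x$-stable and satisfy (M3) for almost all $x$. Changing them at the remaining places, we obtain an $\E$ with $M(\E)=M$. By (M4), $\cA=\End(\E)$ is the $\cO_X$-order in $\bar D$ whose completion $\cA_x$ is the stabilizer of $\cM_x$. In particular, $\cA_o=\End(M)$.

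Every $\E'$ with $M(\E')\cong M$ is given by a family $(u_x\cM_x)$ with $(u_x)\in\bar D(\A_F)^\times$. Two families give isomorphic sheaves if and only if they differ by an element of $\bar D^\times$. So the isomorphism classes are parametrized by
\begin{equation}\label{eq-cosets}
\bar D^\times\backslash\bar D(\A_F)^\times/\textstyle\prod_x\cA_x^\times.
\end{equation}
The completions of $\Hom(\E,\E')$ and $\End(\E')$ are $u_x\cA_x$ and $u_x\cA_xu_x^{-1}$. The map $(u_x)\mapsto(u_x\cA_x)$ is the usual parametrization of locally free rank-$1$ right $\cA$-modules by (\ref{eq-cosets}). This proves (2). It also shows that the $\End(\E')$ run through all orders locally conjugate to $\cA$. Since the maximal orders of $\bar D_x$ are conjugate, (1) follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}]
If $\E$ is supersingular, then $\End(\E)\otimes F=\bar D$ by Proposition \ref{prop-fibre}. For any $\E$, the center of $\End(\E)\otimes F$ contains the product of the fields $\tilde F$ attached to the distinct simple constituents of the generic fibre. If this center is $F$, then there is one such constituent and $\tilde F=F$. So there is one slope at $o$. If $\inv_o(D)=1/d$, then every $\E$ is supersingular by Proposition \ref{prop-oneslope}.

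Theorem \ref{thm-global} gives Theorem \ref{thmA}(1), and reduces the remaining statements to their local versions. Theorem \ref{thmA}(2) follows from Theorems \ref{thm-bound} and \ref{thm-generic}. Theorem \ref{thmA}(3) follows from (\ref{eq-type}) and Proposition \ref{prop-serial}, since being hereditary is a local property. Theorems \ref{thmB} and \ref{thmC} follow from Theorems \ref{thm-field} and \ref{thm-wild}.
\end{proof}

\section{Mass-formula}\label{sMass}

Let $M$ be a Dieudonn\'e module in $N$. Denote by $\fX_M$ the set of isomorphism classes of $\E$ with $M(\E)\cong M$, modulo shifts of the indices by multiples of $\deg(\infty)$. These shifts permute the permitted lattices at $\infty$ transitively. So (\ref{eq-cosets}) gives
\begin{equation}\label{eq-finite}
\fX_M\cong\bar D^\times\backslash\bar D(\A_F^\infty)^\times/\textstyle\prod_{x\neq\infty}\cA_x^\times.
\end{equation}
Let $e_x$ be the index of $\bar D_x$, and let $\zeta_X$ be the zeta-function of $X$. The mass of a maximal order of $\bar D$ over $X-\infty$ is the sum, over its ideal classes, of the reciprocal of the number of units of the left order. By the formula of Denert and Van Geel \cite{DvG}, in the form \cite[Thm. 1.1]{WY}, it equals
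$$
\Mass_0=\frac{\#\Pic(X-\infty)}{q-1}\prod_{i=1}^{d-1}\zeta_X(-i)\prod_{x}\prod_{\substack{1\leq i\leq d-1\\ e_x\nmid i}}(q_x^i-1).
$$
Here $x$ runs through all places of $F$, including $\infty$.

\begin{cor}
If $\fO$ is a maximal order containing $\End(M)$, then
$$
\sum_{\E\in\fX_M}\frac1{\#\Aut(\E)}=(\fO^\times:\End(M)^\times)\cdot\Mass_0.
$$
If $D$ is ramified at $o$, then
$$
\#\fX_M\leq\frac{q-1}{q_o-1}\cdot Q^{g^2(c-1)}\cdot\#\GL_g(\F_Q)\cdot\Mass_0,
$$
with equality for the special modules of Theorem \ref{thm-generic}.
\end{cor}
\begin{proof}
A unit of $\End(\E)$ over $X-\infty$ has reduced norm in $\F_q^\times$, so it is also a unit at $\infty$. Thus the group of such units is the finite group $\Aut(\E)$. Passing to a subgroup of finite index on the right of (\ref{eq-finite}) multiplies the mass by the index. This gives the first formula.

Suppose $D$ is ramified at $o$, so $c\geq1$, and let $\End(M)=R+\fP^c$. Then $\End(M)^\times=\F_o^\times\times(1+\fP^c)$ has index $Q^{g^2(c-1)}\#\GL_g(\F_Q)/(q_o-1)$ in $\fO^\times$. An element of $\Aut(\E)$ is a root of unity in a division algebra, so its order is prime to the characteristic $p$. Since $1+\fP^c$ is a pro-$p$ group, this element lies in $\F_o^\times$, and hence is central in $\bar D$. So $\Aut(\E)=\F_q^\times$ for all $\E\in\fX_M$, and the first formula gives the equality. For a general $M$, the ring $\End(M)$ contains a conjugate of $R+\fP^c$ by Theorem \ref{thm-bound}. The set (\ref{eq-finite}) is therefore no larger than in the previous case.
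\end{proof}

\end{document}
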